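\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}

\newtheorem{theorem}{Theorem}
\newtheorem{pred}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Clifford-Wolf homogeneous manifolds]{A short proof of the
classification of Clifford-Wolf homogeneous Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Berestovski\u\i--Nikonorov classification of
simply connected Clifford-Wolf homogeneous Riemannian manifolds. It uses no
classification of symmetric spaces, simple Lie algebras or transitive
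actions. Their place is taken by an elementary statement about three
commuting elements of a compact simple Lie algebra, which yields constant
curvature directly.

\vspace{2mm}\noindent Key words and phrases: Clifford-Wolf translation,
Killing field of constant length, Jacobi operator, symmetric space, compact
simple Lie algebra.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction and the main result}

An isometry $f$ of a metric space $(M,\rho)$ is a \emph{Clifford-Wolf
translation} if $\rho(p,f(p))$ does not depend on $p$. The space is
\emph{Clifford-Wolf homogeneous} if each of its points can be sent to each
other point by such an isometry. The purpose of this paper is a simpler proof
of the following theorem of V.N.~Berestovski\u\i\ and Yu.G.~Nikonorov.

\begin{theorem}[\cite{BN}]\label{main}
For a connected, simply connected Riemannian manifold $M$ the following
conditions are equivalent:

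1) $M$ is Clifford-Wolf homogeneous;

2) $M$ is a Riemannian product in which every factor is a Euclidean space, a
round sphere of odd dimension, or a simply connected compact simple Lie group
with a bi-invariant metric.
\end{theorem}

The proof of 1) $\Rightarrow$ 2) in \cite{BN} has two stages. The first shows
that every tangent vector extends to a Killing field of constant length, and
deduces that $M$ is symmetric. It draws on the theory of $\delta$-homogeneous
manifolds \cite{BNd} and on Toponogov's splitting theorem. The second stage
treats the irreducible factors that are not groups. Either Wolf's case-by-case
study of Clifford-Wolf translations \cite{W}, or results of Ozols \cite{Oz}
together with Onishchik's classification of transitive groups \cite{On},
leaves only the odd-dimensional spheres and the spaces $SU(2n)/Sp(n)$,
$n\geq 3$. The latter are then excluded by finding all their Killing fields of
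constant length and counting dimensions. The same list of candidates follows
from later work of Xu and Wolf \cite{XW}, who go through the simple Lie
algebras type by type, and from the shorter argument of Wolf, Podest\`a and Xu
\cite{WPX}, which again relies on Onishchik's classification. We know of no
earlier proof of Theorem~\ref{main} that avoids such classifications.

We keep the plan of the first stage, which is due to \cite{BN}, and carry it
out directly. The second stage is replaced by the following argument. Let
$\fg=\fk\oplus\fp$ be the Cartan decomposition of a compact symmetric space,
and let $a+v\in\fk\oplus\fp$ be a nonzero Killing field of constant length.
Then $[a,v]=0$ and
$$
\ad(v+a)\,\ad(v-a)\,\ad v=0 .
$$
For simple $\fg$ this identity forces the Jacobi operator of $v$ to have only
one nonzero eigenvalue. If that happens for all $v\neq 0$, the curvature is
constant. No list of candidates appears, and $SU(2n)/Sp(n)$ needs no separate
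treatment.

Section~\ref{prel} contains the easy implication 2) $\Rightarrow$ 1) and the
textbook facts that we quote. The algebraic statement, which is the new
ingredient, is proved in Section~\ref{alg}. Sections~\ref{kill} and~\ref{cw}
make up the first stage, and Section~\ref{pf} completes the proof. No result
of the papers cited above is assumed.

\section{Preliminaries}\label{prel}

Riemannian manifolds $(M,g)$ are smooth and connected. We write $M_p$ for the
tangent space at $p$, $\Exp_p$ for the Riemannian exponential map, and $\rho$
for the distance. The curvature tensor is
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and $R_v=R(\cdot,v)v$ is the
Jacobi operator of $v\in M_p$. For a Killing field $X$, the symbol $\nabla X$
denotes the skew-symmetric operator field $w\mapsto\nabla_wX$.

Three well-known examples prove 2) $\Rightarrow$ 1) in Theorem~\ref{main}.

\begin{example}\label{e1}
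In a Lie group with a bi-invariant metric, and in particular in a Euclidean
space, $\rho(x,hx)=\rho(e,h)$ for all $x$ and $h$. So the left translations
form a transitive group of Clifford-Wolf translations.
\end{example}

\begin{example}\label{e2}
Let $p,q$ lie on the sphere $|x|=r$ in $\mathbb{R}^{2n}$. Write
$q=(\cos t)p+(\sin t)u$ with $u\perp p$ and $|u|=r$, and choose an orthogonal
complex structure $J$ with $Jp=u$. The orthogonal map $f=(\cos t)I+(\sin t)J$
sends $p$ to $q$. It is a Clifford-Wolf translation, since
$\langle x,f(x)\rangle=r^2\cos t$ for all $x$ on the sphere.
\end{example}

\begin{example}\label{e3}
Squared distances add in a Riemannian product. Hence a product of
Clifford-Wolf translations is a Clifford-Wolf translation, and Clifford-Wolf
homogeneity is preserved by products.
\end{example}

For the converse we use the following standard facts.

\smallskip
(F1) The group $\Isom(M)$, with the compact-open topology, is a Lie group
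acting smoothly on $M$. If $M$ is complete, the formula
$X(p)=\frac{d}{dt}\big|_{t=0}\exp(tX)p$ identifies its Lie algebra with the
vector space of Killing fields \cite[Ch.~VI, \S3]{KN}.

\smallskip
(F2) A complete simply connected manifold $M$ whose local geodesic symmetries
are isometries is a symmetric space. Its de~Rham decomposition
$M=M_0\times M_1\times\dots\times M_k$ consists of a Euclidean space $M_0$ and
simply connected irreducible symmetric spaces $M_1,\dots,M_k$. Each of the
latter is of compact type or has some negative sectional curvature. The
identity component of $\Isom(M)$ is the product of those of the groups
$\Isom(M_j)$. See \cite[Ch.~IV, \S5; Ch.~V, \S\S3--4; Ch.~VIII, \S5]{H} and
\cite[Ch.~VI, \S3]{KN}.

\smallskip
(F3) Let $M$ be a simply connected irreducible symmetric space of compact
type, and let $\fg$ be the Lie algebra of $\Isom(M)$. Either $\fg$ is compact
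and simple, or it is the sum of two simple ideals interchanged by the
symmetry. In the second case $M$ is a compact simple Lie group with a
bi-invariant metric \cite[Ch.~VIII, \S5; Ch.~X, \S1]{H}.

\smallskip
(F4) In the situation of (F3), let $\fg=\fk\oplus\fp$ be the Cartan
decomposition at $o\in M$, and identify $\fp$ with $M_o$ by evaluation at $o$.
Then $[\fk,\fp]\subset\fp$, and for $a\in\fk$, $v\in\fp$ we have
\begin{equation}\label{sym}
R_v=-(\ad v)^2|_{\fp},\qquad \bigl(\nabla(a+v)\bigr)_o=\ad a|_{\fp}.
\end{equation}
The first formula is in \cite[Ch.~IV, \S4]{H}. For the second, note that the
flow of $a$ fixes $o$ and acts on $\fp$ by $e^{t\ad a}$. The symmetry at $o$
reverses the field $v$ and acts trivially on endomorphisms of $M_o$, so
$(\nabla v)_o=0$.

\section{A structure result for compact simple Lie algebras}\label{alg}

In this section $\fg$ is a compact simple Lie algebra with an invariant inner
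product $(\cdot,\cdot)$. We use simplicity through the following familiar
observation (compare \cite[Section~3]{N1}).

\begin{lemma}\label{ideal}
Let $\fg=N+U$, where $N$ and $U\neq0$ are subspaces with $[N,U]\subset U$.
If $z\in\fg$ commutes with $U$, then $z=0$.
\end{lemma}

\begin{proof}
The subalgebra generated by $U$ is stable under $\ad U$ and $\ad N$. It is
therefore a nonzero ideal, and equals $\fg$. Thus $z$ is central.
\end{proof}

\begin{pred}\label{three}
Let $x_1,x_2,x_3\in\fg$ be nonzero commuting elements such that
$$
x_1+x_2+x_3=0,\qquad \ad x_1\,\ad x_2\,\ad x_3=0 .
$$
Then there is $c>0$ such that all eigenvalues of the three operators $\ad x_j$
belong to $\{0,ic,-ic\}$.
\end{pred}

\begin{proof}
The operators $\ad x_j$ are skew-symmetric and commute. So $\fg^{\mathbb{C}}$
is the direct sum of their joint eigenspaces $V_\alpha$,
$\alpha\in\mathbb{R}^3$, where $\ad x_j$ acts on $V_\alpha$ as $i\alpha_j$. We
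have $\overline{V_\alpha}=V_{-\alpha}$ and
$[V_\alpha,V_\beta]\subset V_{\alpha+\beta}$. If $V_\alpha\neq0$, then both
the sum and the product of the $\alpha_j$ vanish, so $\alpha$ is a permutation
of $(0,c,-c)$ for some $c\geq0$.

For $c>0$ put $E_j^c=\fg\cap(V_\alpha+V_{-\alpha})$, where $\pm\alpha$ are the
two permutations of $(0,c,-c)$ with $\alpha_j=0$. With $E^0=\fg\cap V_0$ we
get
$$
\fg=E^0\oplus\bigoplus_{c>0}E^c,\qquad E^c=E_1^c\oplus E_2^c\oplus E_3^c,
\qquad [E^0,E^c]\subset E^c .
$$
We must show that $E^c\neq0$ for only one $c>0$.

For $c,d>0$, the triple $(0,c,-c)\pm(d,0,-d)$ has a zero entry only when $c=d$
and the sign is minus. It then equals $(-c,c,0)$. Permuting the indices, we
obtain for $\{j,k,l\}=\{1,2,3\}$
\begin{equation}\label{br}
[E_j^c,E_k^c]\subset E_l^c,\qquad [E_j^c,E_k^d]=0\quad\text{if }c\neq d .
\end{equation}

The inclusion in (\ref{br}) is an equality. By symmetry it is enough to show
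that any $z\in E_1^c$ orthogonal to $[E_2^c,E_3^c]$ is zero. The space
$[z,E_2^c]$ lies in $E_3^c$, and
$([z,E_2^c],E_3^c)=(z,[E_2^c,E_3^c])=0$. Hence $[z,E_2^c]=0$, and likewise
$[z,E_3^c]=0$. By the second relation in (\ref{br}), $z$ therefore commutes
with all of
$$
U=\bigoplus_{d>0}\,(E_2^d\oplus E_3^d)=[x_1,\fg]\neq0 .
$$
Lemma~\ref{ideal} with $N=\ker\ad x_1$ gives $z=0$.

Now let $c,d>0$ be distinct. By (\ref{br}), $E_l^d$ commutes with $E_j^c$ and
$E_k^c$, hence also with $[E_j^c,E_k^c]=E_l^c$. Thus $[E^d,E^c]=0$. Choose
$c>0$ with $E^c\neq0$, and apply Lemma~\ref{ideal} with $U=E^c$ and with $N$
the sum of $E^0$ and the remaining $E^d$. We conclude that $E^d=0$ for all
positive $d\neq c$.
\end{proof}

\begin{remark}
The closest earlier result known to us is Theorem~2 of \cite{N1}. It says in
particular that if a transitive compact simple algebra of Killing fields
contains a nonzero field $X$ of constant length, then either all its fields
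have constant length, or it forms a Hermitian symmetric pair with the
centralizer of $X$. The eigenspaces of $(\ad X)^2$ are a main tool in that
paper. Below $x_1$ will be such a field, but the spectrum we need is that of
$x_3$. Inclusions of the form (\ref{br}) also occur for generalized Wallach
spaces \cite{N2}.
\end{remark}

\section{Killing vector fields of constant length and curvature}\label{kill}

The next proposition combines Lemma~3, Proposition~1 and Theorem~5 of
\cite{BN}. We read it off from the flow of the field.

\begin{pred}\label{jac}
Let $X$ be a Killing field of constant length on a complete Riemannian
manifold, and put $A=\nabla X$. Then
\begin{equation}\label{AR}
AX=0,\qquad R_X=-A^2 .
\end{equation}
The integral curves of $X$ are geodesics, and $R_X$ is parallel along them.
\end{pred}

\begin{proof}
For every vector $w$ we have $g(AX,w)=-g(X,Aw)=-\frac12\,w\cdot g(X,X)=0$. So
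$\nabla_XX=AX=0$, and the orbits of the flow $\varphi_t$ of $X$ are geodesics.

Fix an orbit $\gamma(t)=\varphi_t(p)$, and denote the covariant derivative
along it by a prime. For $w\in M_p$ the field $Y(t)=d\varphi_t(w)$ comes from
a variation of $\gamma$ through orbits. Hence it is a Jacobi field, and
$Y'=\nabla_YX=AY$. The isometries $\varphi_t$ preserve $X$, and so they
preserve $A$. Thus $AY=d\varphi_t(Aw)$ is a field of the same kind, which
gives $(AY)'=A^2Y$. Consequently
$$
-R_XY=Y''=A^2Y,\qquad A'Y=(AY)'-AY'=0 .
$$
The vectors $Y(t)$ fill $M_{\gamma(t)}$, so $R_X=-A^2$ and $A'=0$.
\end{proof}

\begin{definition}
A Riemannian manifold satisfies \emph{condition} (CL) if it is complete and
each of its tangent vectors is a value of a Killing field of constant length.
\end{definition}

\begin{pred}\label{symm}
A simply connected manifold $M$ satisfying {\rm(CL)} is symmetric. Its
non-Euclidean de~Rham factors are of compact type and satisfy {\rm(CL)}.
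\end{pred}

\begin{proof}
By (CL) and Proposition~\ref{jac}, the Jacobi equation along any geodesic has
the form $J''+CJ=0$ in a parallel orthonormal frame, with a constant matrix
$C$. Now Cartan's classical argument applies. A solution with $J(0)=0$ is an
odd function of $t$. Taking $J(t)=d(\Exp_p)_{tv}(tw)$ at $t=\pm1$, we get
$$
|d(\Exp_p)_{v}(w)|=|d(\Exp_p)_{-v}(-w)|\qquad(v,w\in M_p).
$$
This says that $\Exp_pv\mapsto\Exp_p(-v)$ is an isometry near $p$. So $M$ is
symmetric by (F2). Since $g(R_Xw,w)=|Aw|^2\geq0$ by (\ref{AR}), the factors
$M_1,\dots,M_k$ are of compact type.

By (F2), a Killing field $X$ on $M$ is a sum of Killing fields $X_j$ on the
factors. The terms of $|X(p_0,\dots,p_k)|^2=\sum_j|X_j(p_j)|^2$ depend on
separate variables. So if $X$ has constant length, then so does every $X_j$,
and (CL) passes to the factors.
\end{proof}

\section{From Clifford-Wolf translations to Killing fields of constant
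length}\label{cw}

The following statement is part of Theorem~7 of \cite{BN}. We prove it by the
rescaling argument familiar from the closed subgroup theorem, which needs no
reduction to compact manifolds.

\begin{pred}\label{limit}
Every Clifford-Wolf homogeneous Riemannian manifold $M$ satisfies {\rm(CL)}.
\end{pred}

\begin{proof}
Being homogeneous, $M$ is complete. Let $v\in M_p$ be a unit vector. Take
positive numbers $t_n\to0$ below the injectivity radius, and Clifford-Wolf
translations $f_n$ with $f_n(p)=\Exp_p(t_nv)$. Each $f_n$ moves every point by
the distance $t_n$, so $f_n$ tends to the identity in $\Isom(M)$.

Fix a norm on the Lie algebra of $\Isom(M)$. For large $n$ we can write
$f_n=\exp(s_nX_n)$, where $\|X_n\|=1$, $s_n>0$ and $s_n\to0$. Passing to a
subsequence, we may assume that $X_n\to X\neq0$. For any $q\in M$, the map
$Z\mapsto\Exp_q^{-1}(\exp(Z)q)$ is smooth near $Z=0$, vanishes at $0$, and has
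differential $Z\mapsto Z(q)$ there. Therefore
$$
X(q)=\lim_{n\to\infty}s_n^{-1}\Exp_q^{-1}(f_n(q)).
$$
The vector under the limit has length $t_n/s_n$, whatever $q$ is. Hence $X$
has the constant length $\ell=\lim t_n/s_n$, and $\ell>0$ because $X\neq0$. At
$q=p$ the formula gives $X(p)=\ell v$. So $X/\ell$ extends $v$, and its
multiples extend the multiples of $v$.
\end{proof}

\section{The proof of the main result}\label{pf}

\begin{pred}\label{sphere}
Let $M$ be a simply connected irreducible symmetric space of compact type
whose isometry algebra $\fg$ is simple. If $M$ satisfies {\rm(CL)}, then it is
a round sphere of odd dimension.
\end{pred}

\begin{proof}
We use the notation of (F4). Let $0\neq v\in\fp$. By (CL) there is $a\in\fk$
such that the Killing field $a+v$ has constant length. Comparing (\ref{AR})
with (\ref{sym}), we find
\begin{equation}\label{av}
[a,v]=0,\qquad (\ad a)^2|_{\fp}=-R_v=(\ad v)^2|_{\fp}.
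\end{equation}
So the operator $D=\ad(v+a)\ad(v-a)=(\ad v)^2-(\ad a)^2$ vanishes on $\fp$ and
commutes with $\ad v$. The product $(\ad v)D=D\ad v$ then vanishes on $\fp$,
and also on $\fk$, because $[v,\fk]\subset\fp$. The elements $v+a$, $v-a$,
$-2v$ have nonzero $\fp$-components, so Proposition~\ref{three} applies to
them. Thus for every nonzero $v\in\fp$ there is $c(v)>0$ such that
\begin{equation}\label{spec}
\text{the eigenvalues of }\ad v\text{ lie in }\{0,\pm i\,c(v)\}.
\end{equation}

Next we show that $\ker R_v=\mathbb{R}v$. If $R_vw=0$, then $[v,w]=0$, since
$\ad v$ is skew-symmetric. Diagonalize the action of the abelian subalgebra
$\fs=\mathbb{R}v+\mathbb{R}w\subset\fp$ on $\fg^{\mathbb{C}}$. Its weights
have the form $i\lambda$, where $\lambda$ is a real linear form on $\fs$, and
they are not all zero. For any two nonzero weights $i\lambda$ and $i\mu$,
statement (\ref{spec}), applied to each nonzero element of $\fs$, shows that
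the polynomial $\lambda\mu(\lambda-\mu)(\lambda+\mu)$ vanishes identically.
Hence $\mu=\pm\lambda$. So every weight vanishes on $\ker\lambda$, which is
therefore central in $\fg$ and equal to zero. Thus $\dim\fs=1$ and
$w\in\mathbb{R}v$.

It now follows from (\ref{spec}) that the symmetric operator $R_v$ equals
$c(v)^2I$ on $v^\perp$. So if $|v|=1$, every tangent plane containing $v$ has
curvature $c(v)^2$. Any two unit vectors lie in a common plane, so $c(v)$ is
the same for all of them. Since $M$ is homogeneous, it has constant positive
curvature, and since it is simply connected, it is a round sphere. Finally, by
(\ref{av}) the skew-symmetric operator $\ad a|_{\fp}$ has kernel
$\ker R_v=\mathbb{R}v$. Its rank $\dim M-1$ is therefore even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Examples \ref{e1}--\ref{e3} give 2) $\Rightarrow$ 1). Conversely, let $M$ be
simply connected and Clifford-Wolf homogeneous. By Propositions~\ref{limit}
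and~\ref{symm}, it is the product of a Euclidean space and simply connected
irreducible symmetric spaces of compact type satisfying (CL). By (F3), each of
these is either a compact simple Lie group with a bi-invariant metric, or has
a simple isometry algebra. In the second case it is a round sphere of odd
dimension by Proposition~\ref{sphere}.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{limit} uses only homogeneity and translations
that move a point to nearby points. So the same argument applies to the
restrictively Clifford-Wolf homogeneous manifolds of \cite{BN}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BNd}
V.N.~Berestovski\u\i, Yu.G.~Nikonorov, \emph{On $\delta$-homogeneous
Riemannian manifolds}, Differential Geom. Appl. \textbf{26} (2008), 514--535.

\bibitem{BN}
V.N.~Berestovski\u\i, Yu.G.~Nikonorov, \emph{Clifford-Wolf homogeneous
Riemannian manifolds}, J. Differential Geom. \textbf{82} (2009), 467--500;
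arXiv:0803.4368. Statement numbers refer to the arXiv version.

\bibitem{H}
S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces},
Academic Press, New York, 1978.

\bibitem{KN}
S.~Kobayashi, K.~Nomizu, \emph{Foundations of Differential Geometry}, Vol.~I,
Interscience, New York, 1963.

\bibitem{N1}
Yu.G.~Nikonorov, \emph{Killing vector fields of constant length on compact
homogeneous Riemannian manifolds}, Ann. Global Anal. Geom. \textbf{48} (2015),
305--330; arXiv:1504.03432.

\bibitem{N2}
Yu.G.~Nikonorov, \emph{Classification of generalized Wallach spaces}, Geom.
Dedicata \textbf{181} (2016), 193--212; arXiv:1411.3131.

\bibitem{On}
A.L.~Onishchik, \emph{Inclusion relations among transitive compact
transformation groups}, Trudy Moskov. Mat. Obshch. \textbf{11} (1962),
199--242.

\bibitem{Oz}
V.~Ozols, \emph{Clifford translations of symmetric spaces}, Proc. Amer. Math.
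Soc. \textbf{44} (1974), 169--175.

\bibitem{W}
J.A.~Wolf, \emph{Locally symmetric homogeneous spaces}, Comment. Math. Helv.
\textbf{37} (1962), 65--101.

\bibitem{WPX}
J.A.~Wolf, F.~Podest\`a, M.~Xu, \emph{Toward a classification of Killing
vector fields of constant length on pseudo-Riemannian normal homogeneous
spaces}, J. Differential Geom. \textbf{105} (2017), 519--532;
arXiv:1503.08267.

\bibitem{XW}
M.~Xu, J.A.~Wolf, \emph{Killing vector fields of constant length on Riemannian
normal homogeneous spaces}, Transform. Groups \textbf{21} (2016), 871--902;
arXiv:1412.3177.

\end{thebibliography}

\end{document}
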